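# Minimax Exponents of Sparse Testing in All Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the minimax risk tends to zero when testing against sparse alternatives in high dimensional linear regression. For orthogonal designs, one variational formula gives the logarithm of the risk up to a logarithmic additive error, for every dimension, sparsity and signal strength. Evaluating it fills, with sharp constants, both regions left open by Mukherjee and Sen (2020). We find the necessary and sufficient sample size for this exponent to hold across isotropic random designs; it is often far below the dimension. For Gaussian designs and sublinear sparsity, we also find the exponent at all smaller sample sizes.

## 1. Introduction

Before searching for the variables that drive a response, one often asks whether there are any. In genetic association studies, for example, effects may be too rare and weak to locate and yet be detectable as a whole. The conditions for consistent detection are well known. Mukherjee and Sen (2020) asked how small the error of the best test is, and found the answer in parts of the parameter space. Two of the questions they left open are the following.

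1. What is the optimal error everywhere above the detection boundary?
2. How many observations does a random design need to match an orthogonal one?

We answer both. We observe an $n\times p$ design $X$ and $y=X\beta+\varepsilon$, where $\varepsilon\sim N(0,I_n)$ is independent of $X$. For $1\le s<p$ and $A>0$, we test $\beta=0$ against
$$\Xi(s,A)=\{\beta\in\mathbb R^p:\ |\mathrm{supp}(\beta)|=s,\ |\beta_j|\ge A\text{ for }j\in\mathrm{supp}(\beta)\}.$$

### 1.1 Formulation

The minimax risk is
$$\mathrm{Risk}(s,A)=\inf_T\Big\{\mathbb E_0T+\sup_{\beta\in\Xi(s,A)}\mathbb E_\beta(1-T)\Big\},$$
where $T$ ranges over $[0,1]$-valued tests. Set
$$\mu=\sqrt n\,A,\qquad \epsilon=s/p,\qquad b=\sqrt s\,A,\qquad \Delta=nb^4=s^2\mu^4/n.$$
Let $P=N(0,1)$ and $Q=\frac12N(\mu,1)+\frac12N(-\mu,1)$. Put $\ell=dQ/dP=e^{-\mu^2/2}\cosh(\mu z)$ and $m_\eta=1-\eta+\eta\ell$. With $\mathrm{kl}$ the binary relative entropy, define for $d\ge0$
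$$G(t,\eta)=-p\log E_P\,m_\eta^t-tp\,\mathrm{kl}(\epsilon,\eta),\qquad 
\mathcal E(d)=\sup_{t\in[0,1],\,\eta\in(0,1)}\Big\{G(t,\eta)+\frac{t(1-t)d^2}{2}\Big\}.\tag{1.1}$$
The central quantity is $\mathcal E:=\mathcal E(0)$.

### 1.2 Background

Let $s=\lceil p^{1-\alpha}\rceil$. For $\alpha\le1/2$, the detection boundary is $\mu^2\asymp p^{\alpha-1/2}$. For $\alpha>1/2$, it is $\mu^2=2\rho^*(\alpha)\log p$, where $\rho^*(\alpha)$ equals $\alpha-1/2$ for $\alpha<3/4$ and $(1-\sqrt{1-\alpha})^2$ otherwise. See Ingster (1997) and Donoho and Jin (2004), and for regression, Ingster, Tsybakov and Verzelen (2010) and Arias-Castro, Candès and Plan (2011).

Above the boundary, Mukherjee and Sen found $-\log\mathrm{Risk}$ to leading order in three regions. The sample sizes listed are those they need for sub-Gaussian designs.

- For $\alpha\le1/2$, $\mu^2=p^{\alpha-1/2+\delta}$ and $0<\delta<\min\{\frac1{10},\frac14-\frac\alpha2\}$, it is $p^{2\delta}/16$, if $n\gg p^{7/5}\log p$.
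- In the same parametrization with $\frac12-\alpha<\delta<\frac12$, it is $p^{1/2+\delta}/8$, if $n\gg p^2$.
- For $\alpha>1/2$, $\mu^2=2r\log p$ and $r>\alpha$, it is $\frac{(r-\alpha)^2}{4r}s\log p$, if $n\gg p^2$.

The remaining $\delta\le\frac12-\alpha$, and all $\rho^*(\alpha)<r\le\alpha$, were left open even for orthogonal designs. Goswami and Mukherjee (2026) give a complete diagram for submatrix detection, and describe the known results for the vector problem as partial.

### 1.3 Our Contributions

(i) **The exponent.** Theorem 1 bounds the risk on both sides in terms of $\mathcal E$, with no asymptotics and no restriction on the parameters. Theorem 2 evaluates $\mathcal E$ whenever $s=o(p)$.

(ii) **The sample size.** The exponent $\mathcal E$ holds across isotropic designs exactly when $\Delta=o(\mathcal E)$ (Theorem 3). Theorem 4 treats Gaussian designs without this condition.

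(iii) **Proof techniques.** In place of truncated second moments, we use two tools. Convexity shows that the Chernoff bound is nearly exact for symmetric Gaussian mixtures. A replacement argument then compares regression with the sequence model, with an error that does not depend on $p$.

### 1.4 Connections to Literature

(i) **Gaussian convexity.** Lemma 2 follows the use of Ehrhard's inequality for lower tails by Paouris and Valettas (2018); see also Chen (2023).

(ii) **Permutation mixtures.** Lemma 3 is a two-component estimate of the kind developed by Han and Niles-Weed (2024).

(iii) **Universality.** Lemma 5 uses Lindeberg's method, as in Chatterjee (2006) and Korada and Montanari (2011), but with multiplicative errors. The role of $\Delta$ reflects the $n^{-1/4}$ term in the separation rates of Ingster, Tsybakov and Verzelen.

(iv) **Random codebooks.** The formula in Theorem 4(b) resembles the soft covering exponents of Merhav (2026). Its proof is related to the all-or-nothing phenomenon of Reeves, Xu and Zadik (2019).

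### 1.5 Notations and Assumptions

We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $\bar\Phi=1-\Phi$. Relative entropy is $\mathrm{KL}$. The constants $c,C>0$ may change between lines. For a prior $\pi$, $L_\pi$ is the integrated likelihood ratio, so the Bayes risk is $\mathbb E_0\min(1,L_\pi)$. The *uniform prior* chooses the support and the signs uniformly, and gives every nonzero entry the smallest allowed size.

A design is *orthogonal* if $X^TX=nI_p$. Then $z=X^Ty/\sqrt n\sim N(\theta,I_p)$ is sufficient, where $\theta=\sqrt n\beta$. This is the *sequence model*.

A design is in $\mathcal D(K)$ if its rows are i.i.d. copies of a vector $x$ with
$$\mathbb Exx^T=I_p,\qquad \mathbb E(x^Tv)^4\le K\|v\|^4\quad\text{for all }v.$$
This includes isotropic sub-Gaussian rows, and we allow $n<p$. The *Gaussian design* has $x\sim N(0,I_p)$.

### 1.6 Tests

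In the sequence model we reject when $\sum_j\log m_\eta(z_j)>-p\,\mathrm{kl}(\epsilon,\eta)$, with $\eta$ the maximizer in (1.1). This is a likelihood ratio test for an i.i.d. mixture whose proportion $\eta$ need not equal $\epsilon$. Alternatives of large norm are handled by two further tests. One is a thresholded chi-squared test, similar to that of Collier, Comminges and Tsybakov (2017). The other uses $y$ alone.

### 1.7 Outline

Section 2 states the results, Section 3 compares them with earlier work, and Section 4 lists what remains open. Sections 5 and 6 contain the lemmas and proofs.

## 2. Main Results

### 2.1 Above Boundary Problem

**Theorem 1.** *Let $n\ge1$, $1\le s<p$ and $A>0$ be arbitrary.*

*(a) For orthogonal designs, with an absolute constant $c>0$,*
$$\frac{c\,e^{-\mathcal E}}{1+\mathcal E}\le\mathrm{Risk}(s,A)\le2e^{-\mathcal E}.$$

*(b) For designs in $\mathcal D(K)$, with $C_K$ depending only on $K$,*
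$$\big|\log\mathrm{Risk}(s,A)+\mathcal E\big|\le\log(1+\mathcal E)+C_K(1+\Delta).$$

To evaluate $\mathcal E$, put
$$\tau=\frac\mu2+\frac{\log(2/\epsilon)}{\mu},\qquad a=\frac\tau\mu .$$
For large $\mu$, $\tau$ is the level at which a coordinate is about equally likely to be signal or noise.

**Theorem 2.** *Suppose $s/p\to0$.*

*(i) If $\liminf a\ge2$, then $\displaystyle\mathcal E\sim\frac{s^2}{8p}(\cosh\mu^2-1)\,\Phi(\tau-2\mu)$.*

*(ii) If $a\to a_0\in(1,2)$, then $\mathcal E\sim2\kappa(a_0)\,p\,\bar\Phi(\tau)$, where*
$$\kappa(a)=\frac{\Gamma(2-a)}{a-1}\max_{0\le t\le1}\frac{t(1-t)\Gamma(a-t)}{\Gamma(2-t)}.$$

*(iii) If $\limsup a\le1$, then $\mathcal E\sim-s\log\Phi(\tau-\mu)$.*

Every sequence with $s/p\to0$ has a subsequence in one of these cases, so the critical windows are included.

**Corollary 1.** *Let $s=\lceil p^{1-\alpha}\rceil$ with $\alpha\in(0,1)$. In the rows involving $r$, let $\mu^2=2r\log p$ with $r>0$, assume $r>\rho^*(\alpha)$ if $\alpha>1/2$, and put $a_0=(r+\alpha)/(2r)$. The following holds for orthogonal designs. It holds for designs in $\mathcal D(K)$ under the condition in the last column.*

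| Signal | $-\log\mathrm{Risk}(s,A)\sim$ | $n\gg$ |
|---|---|---|
| $\mu^2=p^{\alpha-1/2+\delta}$, $0<\delta<\frac12-\alpha$ | $p^{2\delta}/16$ | $p$ |
| $r<\alpha/3$ | $p^{1-2\alpha+2r}/16$ | $p^{1-2r}\log^2p$ |
| $r=\alpha/3$ | $p^{1-2\alpha+2r}/32$ | $p^{1-2r}\log^2p$ |
| $\alpha/3<r<\alpha$ | $\dfrac{2^{-a_0}\kappa(a_0)}{a_0\sqrt{\pi r\log p}}\,p^{1-(r+\alpha)^2/(4r)}$ | $s\,p^{(\alpha-r)^2/(4r)}\log^{5/2}p$ |
| $r=\alpha$ | $s\log2$ | $s\log^2p$ |
| $r>\alpha$ | $\frac{(r-\alpha)^2}{4r}\,s\log p$ | $s\log p$ |
| $\mu^2\gg\log p$ | $s\mu^2/8$ | $s\mu^2$ |

This follows by substitution in Theorems 1 and 2. In the rows involving $r$, one has $\tau=a_0\mu+(\log2+o(1))/\mu$. The last column is the condition $\Delta=o(\mathcal E)$.

### 2.2 On the Sample Size

None of the conditions in the last column can be weakened, even by a logarithmic factor.

**Theorem 3.** *Suppose $\mathcal E\to\infty$. If $\Delta=o(\mathcal E)$, then $-\log\mathrm{Risk}(s,A)\sim\mathcal E$ for all designs in $\mathcal D(K)$. Otherwise this equivalence fails for some design with centered isotropic rows and a fixed sub-Gaussian parameter.*

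For the Gaussian design we can go below this sample size. Write $D(\Sigma\|\Sigma')$ for the relative entropy between centered normal laws with these covariances. Put
$$\Sigma_b=\begin{pmatrix}1&b\\b&1+b^2\end{pmatrix},\qquad 
\psi(b,\rho)=\inf_{\Sigma\succ0}\max\big\{D(\Sigma\|\Sigma_b),\ D(\Sigma_{22}\|1),\ D(\Sigma\|I_2)-\rho\big\}.$$

**Theorem 4.** *Let the design be Gaussian, let $n\to\infty$, and put $\mathcal E^*=\mathcal E(\sqrt{\Delta/2})$.*

*(a) If $b\to0$ and $\mathcal E^*\to\infty$, then $-\log\mathrm{Risk}(s,A)\sim\mathcal E^*$.*

*(b) If $b\to b_0\in(0,\infty)$, $s/p\to0$ and $s\log(p/s)/n\to\rho\in[0,\infty]$, then $-\log\mathrm{Risk}(s,A)\sim n\,\psi(b_0,\rho)$.*

*(c) If $b\to\infty$, then $-\log\mathrm{Risk}(s,A)\sim n\log b$.*

We have $\max(\mathcal E,\Delta/16)\le\mathcal E^*\le\mathcal E+\Delta/16$. By Theorem 1, the risk stays away from zero when $\mathcal E^*$ is bounded. So, up to subsequences, Theorem 4 covers every sequence with $s=o(p)$, $n\to\infty$ and vanishing risk.

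For example, in the first row of Corollary 1 the exponent is $\frac1{16}p^{2\delta}(1+p/n)$ as soon as $n\gg p^{1/2+\delta}$. The lower bound on $\mathcal E^*$ here comes from $(t,\eta)=(1/2,\epsilon)$.

### 2.3 Below Boundary Problem

Let $R(A)$ be the minimax risk for orthogonal designs.

**Proposition 1.** *Let the rows be isotropic and sub-Gaussian with a fixed parameter, and let $n\gg p$. Then, for some $\zeta\to0$ and $c>0$,*
$$R((1+\zeta)A)-2e^{-cp}\le\mathrm{Risk}(s,A)\le R((1-\zeta)A)+2e^{-cp}.$$

Mukherjee and Sen give the exponents of $1-R(A)$ below the boundary. These are continuous in the signal parameter, and $R$ is monotone. They therefore hold for sub-Gaussian designs whenever $n\gg p$. The earlier conditions ranged from $n\gg p^{1+2\delta}$ (for $\mu^2=p^{\alpha-1/2-\delta}$) to $n\gg p^{13/6}\log p$.

## 3. Comparisons with Mukherjee–Sen and Ligo–Moustakides–Veeravalli

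1. Mukherjee and Sen expected the rate $p^{2\delta}/16$ to require $\delta<1/6$. It holds for all $0<\delta<\frac12-\alpha$. They also report an unpublished treatment of the dense gap for one-sided signals and orthogonal designs.

2. In the sparse gap they predicted further transitions, with different behavior on the two sides of $r=1/4$. The transitions lie at $r=\alpha/3$ and $r=\alpha$, and they occur for $\alpha\le1/2$ as well. The value $s\log2$ at $r=\alpha$ agrees with their limit $2^{-s}$ for fixed $s$.

3. Ligo, Moustakides and Veeravalli (2015) study the one-sided i.i.d. mixture. They prove the analogue of Theorem 2(i) for $r<\alpha/3$, so that threshold is due to them in their model. For intermediate signals they have only upper bounds on the errors. For strong signals their miss exponent saturates at $s$, since the mixture may contain no signal. Optimizing over $\eta$ in (1.1) accounts for the fixed sparsity here.

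## 4. Discussions

1. **The prefactor.** Theorem 1(a) leaves a factor of order $1+\mathcal E$ in the risk undetermined.
2. **Small samples.** We do not find the exponent for non-Gaussian designs when $\Delta\gtrsim\mathcal E$. We also make no claim that $n\gg p$ is optimal below the boundary.
3. **The tests.** Our tests use $s$, $A$ and the noise level. For random designs, the upper bounds in Theorems 1(b) and 4(a) use the minimax theorem and do not give an efficient test.

## 5. Technical Lemmas

We use three standard facts.

**(F1)** (Kraft, 1955.) In a dominated model, the minimax risk against a set $\Theta$ equals $\sup_\pi\mathbb E_0\min(1,L_\pi)$, over finitely supported priors on $\Theta$. Also, the minimax risk against a finite union is at most the sum of the minimax risks.

**(F2)** (Ehrhard, 1983.) If $U$ is convex and $g$ is a Gaussian vector, then $x\mapsto\Phi^{-1}(\mathbb P(U(g)\le x))$ is concave.

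**(F3)** (Jensen's inequality.) If $L=d\mathbb P_1/d\mathbb P_0$ and $t\in[0,1]$, then every law $\mathbb M$ satisfies
$$-\log\mathbb E_0L^t\le(1-t)\,\mathrm{KL}(\mathbb M\|\mathbb P_0)+t\,\mathrm{KL}(\mathbb M\|\mathbb P_1).$$

For laws $\nu_0,\nu_1$ on $\mathbb R$ and $u\in\mathbb R$, put $\nu=(1-\epsilon)\nu_0+\epsilon\nu_1$ and
$$I_0=p\,\mathrm{KL}(\nu\|P)+\frac{u^2}2,\qquad I_1=(p-s)\mathrm{KL}(\nu_0\|P)+s\,\mathrm{KL}(\nu_1\|Q)+\frac{(d-u)^2}2 .$$

**Lemma 1.** *The supremum in (1.1) is attained in $(0,1)^2$. Every triple $(\nu_0,\nu_1,u)$ has $\max(I_0,I_1)\ge\mathcal E(d)$. Some triple, with $u=0$ if $d=0$, has $I_0=I_1=\mathcal E(d)$. Moreover,*
$$\mathcal E\le s\mu^2/8\qquad\text{and}\qquad\mathcal E\le s^2(\cosh\mu^2-1)/p.\tag{5.1}$$

*Proof.* Data processing gives
$$\mathrm{KL}(\nu\|m_\eta P)\le\mathrm{kl}(\epsilon,\eta)+(1-\epsilon)\mathrm{KL}(\nu_0\|P)+\epsilon\,\mathrm{KL}(\nu_1\|Q).$$
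Also $t(1-t)d^2\le(1-t)u^2+t(d-u)^2$. By (F3), the objective in (1.1) is therefore at most $(1-t)I_0+tI_1$.

The objective is positive at $(1/2,\epsilon)$ and nonpositive for $t\in\{0,1\}$. Since $m_\eta\ge e^{-\mu^2/2}$, it is also nonpositive for $\eta$ near $0$ or $1$. Hence it has an interior maximizer $(t,\eta)$.

Let $Z=E_Pm_\eta^t$, $d\nu=Z^{-1}m_\eta^t\,dP$ and $w=\eta\ell/m_\eta$. The two stationarity equations are
$$E_\nu w=\epsilon,\qquad p\big(E_\nu\log m_\eta+\mathrm{kl}(\epsilon,\eta)\big)=(1-2t)d^2/2 .$$
By the first, $\nu_1=w\nu/\epsilon$ and $\nu_0=(1-w)\nu/(1-\epsilon)$ are probability measures. With $u=td$,
$$I_0=p\big(tE_\nu\log m_\eta-\log Z\big)+t^2d^2/2,$$
$$I_1=p\big((t-1)E_\nu\log m_\eta-\log Z-\mathrm{kl}(\epsilon,\eta)\big)+(1-t)^2d^2/2 .$$
Thus $(1-t)I_0+tI_1=\mathcal E(d)$, and the second equation gives $I_0=I_1$.

For (5.1), take $d=u=0$ and $\nu_0=P$. The choice $\nu_1=\frac12N(\mu/2,1)+\frac12N(-\mu/2,1)$ gives the first bound, by convexity of $\mathrm{KL}$. The choice $\nu_1=Q$ gives the second, by $\mathrm{KL}\le\chi^2$ and $E_P\ell^2=\cosh\mu^2$. ∎

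**Lemma 2.** *Consider testing $N(0,I)$ against $N(\theta,I)$, with $\theta$ uniform on a nonzero orbit of a finite orthogonal group. Let $L$ be the likelihood ratio and $\mathcal C=-\min_{t\in[0,1]}\log\mathbb E_0L^t$. Then the Bayes risk is at least $\Phi(-\sqrt{2\mathcal C})$.*

*Proof.* The function $U=\log L$ is convex and invariant under the group. So its distribution function $F$ under the mixture $\mathbb P_1$ is the same as under a single $N(\theta,I)$. By (F2), $\Phi^{-1}\circ F$ is concave. It is finite near $0$, because $U(0)<0$ and $U$ is unbounded above.

The Bayes risk is at least $F(0)=:\Phi(-h)$, and we may assume $h>0$. A supporting line gives $F(x)\le\Phi(-h+cx)$ for all $x$, and $c>0$ because $F(\infty)=1$. Thus $U$ stochastically dominates $N(h/c,1/c^2)$ under $\mathbb P_1$. With $\lambda=hc$,
$$\mathbb E_0L^{1-\lambda}=\mathbb E_1e^{-\lambda U}\le e^{-h^2/2}<1 .$$
Jensen's inequality gives $\mathbb E_0L^{1-\lambda}\ge1$ for $\lambda\ge1$. Hence $\lambda\in(0,1)$ and $\mathcal C\ge h^2/2$. ∎

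**Lemma 3.** *Let $\mathbb M$ be the law on $\mathbb R^p$ obtained by choosing a uniform $s$-set, then drawing the coordinates independently from $\nu_1$ on the set and from $\nu_0$ off it. If $p\,\mathrm{KL}(\nu\|P)\le H$ and $(p-s)\mathrm{KL}(\nu_0\|P)\le H$, then*
$$\mathrm{KL}(\mathbb M\|\nu^{\otimes p})\le\tfrac12\log(1+H)+C.$$

*Proof.* Draw i.i.d. labels $\xi_j\sim\mathrm{Bernoulli}(\epsilon)$ and $z_j\sim\nu_{\xi_j}$. Let $\xi'$ be a conditionally independent copy of $\xi$ given $z$, and let $N,N'$ be the sums of the two label vectors. The density of $\mathbb M$ with respect to $\nu^{\otimes p}$ is $\mathbb P(N=s\mid z)/\mathbb P(N=s)$. Its second moment is
$$\mathbb P(N'=s\mid N=s)/\mathbb P(N=s).\tag{5.2}$$

Put $w=\epsilon\,d\nu_1/d\nu$ and $v=p\epsilon(1-\epsilon)$. The correlation of $\xi_j$ and $\xi_j'$ is $\varrho=p\,\mathrm{Var}_\nu(w)/v$. Given $\xi$ with $N=s$, the variable $N'$ is a sum of independent Bernoulli variables with total variance $\sigma^2=v(1-\varrho^2)$. By Fourier inversion, its atoms are at most
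$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\sigma^2(1-\cos x)}dx\le\frac C{\sqrt{1+\sigma^2}}.$$
Stirling's formula gives $\mathbb P(N=s)\ge c/\sqrt v$. Since $v\le(1+v\varrho)(1+\sigma^2)$, the ratio (5.2) is at most $C\sqrt{1+v\varrho}$.

Let $d_H^2=\int(\sqrt{d\nu_0}-\sqrt{d\nu})^2$. The triangle inequality through $P$, and the bound of squared Hellinger distance by $\mathrm{KL}$, give
$$v\varrho\le4p\,E_\nu\big(\sqrt{1-w}-\sqrt{1-\epsilon}\big)^2=4(p-s)d_H^2\le16H .$$
Finally, $\mathrm{KL}$ is at most the logarithm of (5.2). ∎

For $\lambda\in(0,1)$, let $f_\lambda(w)=w/(1-\lambda+\lambda w)$.

**Lemma 4.** *Let $\langle\cdot\rangle$ denote the average over a finitely supported law of a vector $h\in\mathbb R^k$. Put $\bar h=\langle h\rangle$, $M_h=\langle hh^T\rangle$ and $W=\langle e^{h^Tg-\|h\|^2/2}\rangle$, with $g\sim N(0,I_k)$. Then, with $C$ absolute,*
$$\big|\mathbb Ef_\lambda(W)-1+\lambda(1-\lambda)\Pi\big|\le C\big\langle\min(\|h\|^4,\|h\|^5)\big\rangle,$$
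*where $\Pi=\|\bar h\|^2+\frac12\|M_h\|_F^2-3\lambda\,\bar h^TM_h\bar h+3\lambda^2\|\bar h\|^4$.*

*Proof.* First suppose $\|h\|\le1$. For $x\ge-1$ we have $f_\lambda(1+x)=1+(1-\lambda)x/(1+\lambda x)$ and $1+\lambda x\ge1-\lambda$. Hence
$$\big|f_\lambda(1+x)-1-(1-\lambda)(x-\lambda x^2+\lambda^2x^3-\lambda^3x^4)\big|\le|x|^5 .$$
Put $V_h=e^{h^Tg-\|h\|^2/2}-1$. Then $\|V_h\|_{L^5}\le C\|h\|$ and $\|V_h-h^Tg\|_{L^4}\le C\|h\|^2$. In particular $\mathbb E|W-1|^5\le C\langle\|h\|^5\rangle$.

Take independent copies $h_1,\dots,h_4$ of $h$, and put $r_{ij}=h_i^Th_j$. Up to errors $O(\max_i\|h_i\|^5)$,
$$\mathbb EV_{h_1}V_{h_2}=r_{12}+\tfrac12r_{12}^2,\qquad \mathbb EV_{h_1}V_{h_2}V_{h_3}=r_{12}r_{13}+r_{12}r_{23}+r_{13}r_{23},$$
$$\mathbb EV_{h_1}V_{h_2}V_{h_3}V_{h_4}=r_{12}r_{34}+r_{13}r_{24}+r_{14}r_{23}.$$
The first two follow from $\mathbb E\prod_i(1+V_{h_i})=\exp\sum_{i<j}r_{ij}$, and the third from Wick's formula. Averaging over the copies proves the claim, since
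$$\Pi=\big\langle r_{12}+\tfrac12r_{12}^2-3\lambda r_{12}r_{13}+3\lambda^2r_{12}r_{34}\big\rangle.$$

In general, replace $h$ by $h\mathbf 1(\|h\|\le1)$, and call the resulting variable $W'$. By the last display, $\Pi$ changes by at most $C\langle\|h\|^4\mathbf 1(\|h\|>1)\rangle$. Also $\mathbb E|W-W'|\le2\langle\mathbf 1(\|h\|>1)\rangle$. It remains to use
$$|f_\lambda(w)-f_\lambda(w')|\le2|w-w'|+32|w'-1|^5 .$$
For $w'\ge1/2$, the left side equals $(1-\lambda)|w-w'|/[(1-\lambda+\lambda w)(1-\lambda+\lambda w')]\le2|w-w'|$. For $w'<1/2$, it is at most $\max(1,w)\le1+|w-w'|$. ∎

Now fix a finitely supported prior on $\{\|\beta\|\le B\}$. Let $h(\beta)$ be either $\beta$ or $(\beta,\|\beta\|^2/\sqrt2)$. Consider $i$ regression observations together with $j$ independent observations from $N(h(\beta),I)$. Let $L_{i,j}$ be the integrated likelihood ratio, and put
$$\Psi(i,j)=-\log\mathbb E_0\frac{L_{i,j}}{1+L_{i,j}}.$$
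The Bayes risk lies between $e^{-\Psi(i,j)}$ and $2e^{-\Psi(i,j)}$.

**Lemma 5.** *For designs in $\mathcal D(K)$, there are $B_0\le1/4$ and $C_1$, depending only on $K$, such that the following hold for $B\le B_0$.*

*(a) $|\Psi(i+1,j)-\Psi(i,j+1)|\le C_1B^4$. Hence $|\Psi(n,0)-\Psi(0,n)|\le C_1nB^4$.*

*(b) Let the design be Gaussian and $h(\beta)=(\beta,\|\beta\|^2/\sqrt2)$. If $nB^4\ge1$ and $\Psi(0,n)\le HnB^4$, then $|\Psi(n,0)-\Psi(0,n)|\le C_H\,nB^{4+1/8}$.*

*Proof.* Let $\langle\cdot\rangle$ be the posterior average given the $(i,j)$ data. Put $\bar\beta=\langle\beta\rangle$, $M=\langle\beta\beta^T\rangle$ and $\lambda=L_{i,j}/(1+L_{i,j})$. Appending new data multiplies $L_{i,j}$ by $W$, the posterior average of their likelihood ratio. Therefore
$$e^{\Psi(i,j)-\Psi(\mathrm{new})}=\tilde{\mathbb E}\big[\mathbb Ef_\lambda(W)\big].\tag{5.3}$$
The inner expectation is over the new data under the null. The outer one is over the old data, under the null law reweighted in proportion to $\lambda$. Since $f_\lambda$ is concave and $\mathbb EW=1$, appending data can only increase $\Psi$.

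(a) For a new Gaussian observation, apply Lemma 4 with $h=h(\beta)$. For a new regression observation, condition on its row $x$, apply Lemma 4 with the scalar $h=x^T\beta$, and average over $x$. Isotropy gives $\mathbb E(x^T\bar\beta)^2=\|\bar\beta\|^2$, and the other terms are $O(KB^4)$. In both cases
$$\mathbb Ef_\lambda(W)=1-\lambda(1-\lambda)\|\bar\beta\|^2+O_K(B^4).$$
For small $B_0$ this is at least $1/2$, so (5.3) proves (a).

(b) We have $\|\bar\beta\|^2\le\|M\|_F\le B^2$ and $\mathbb E(x^TMx)^2=(\mathrm{tr}M)^2+2\|M\|_F^2$. For both kinds of observation, the (averaged) quantity $\Pi$ therefore equals
$$\|\bar\beta\|^2+\tfrac12(\mathrm{tr}M)^2+O(B^2\|M\|_F+B^6).$$
The remainder in Lemma 4 is $O(B^5)$. Hence
$$|\Psi(i+1,j)-\Psi(i,j+1)|\le CB^2\,\tilde{\mathbb E}\big[\lambda(1-\lambda)\|M\|_F\big]+CB^5.\tag{5.4}$$

To bound the right side, let $i+j=n-1$ and $j\ge nB$, and append $k=\lfloor1/(2B^2)\rfloor$ Gaussian observations. Write $\Psi=\Psi(i,j)$ and $\Psi'=\Psi(i,j+k)$. We estimate $\Psi'-\Psi$ from both sides.

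The new data amount to one observation with mean $\sqrt k\,h(\beta)$, whose norm is at most one. So $V=W-1$ has bounded third moment. Expanding $\mathbb EV^2=\langle e^{k\,h(\beta_1)^Th(\beta_2)}-1\rangle$ into its nonnegative power series terms gives $\mathbb EV^2\ge k^2\|M\|_F^2/2$. By Cauchy–Schwarz,
$$1-\mathbb Ef_\lambda(W)=\lambda(1-\lambda)\,\mathbb E\frac{V^2}{1+\lambda V}\ge c\,\lambda(1-\lambda)(\mathbb EV^2)^2.$$
Thus (5.3) gives
$$\Psi'-\Psi\ge c\,\tilde{\mathbb E}\big[\lambda(1-\lambda)(\|M\|_F/B^2)^4\big].\tag{5.5}$$

For the other side, note that $e^{-\Psi}=\min_T\{\mathbb E_0T^2+\mathbb E_\pi(1-T)^2\}$, where $\mathbb E_\pi$ is the prior average of $\mathbb E_\beta$. The $j$ Gaussian observations reduce to one with mean $\sqrt j\,h(\beta)$. Replacing $j$ by $j+k$ shifts this mean by a vector of squared norm at most $\omega^2=1/(nB^3)$.

Let $T$ be the minimizer for $(i,j+k)$, and let $x_0,x_1$ be its two terms, so that $x_0+x_1=e^{-\Psi'}$. Use $T$ for $(i,j)$. Hölder's inequality gives, for $\delta\in(0,1)$,
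$$e^{-\Psi}\le x_0+x_1^{1-\delta}e^{\omega^2/(2\delta)}\le(1+\delta)\,e^{-(1-\delta)\Psi'+\omega^2/(2\delta)}.$$
The last step uses $x_1^{1-\delta}e^{-\delta\Psi'}\le x_1+\delta e^{-\Psi'}$. Take $\delta=1/(nB^{7/2})\le B^{1/2}$. By (a) and monotonicity, $\Psi\le(H+C_1)nB^4$. It follows that $\Psi'-\Psi\le C_HB^{1/2}$.

By (5.5) and Hölder's inequality, the right side of (5.4) is at most $C_HB^{4+1/8}$. Sum over $i+j=n-1$, using (a) for the at most $2nB$ terms with $j<nB$. ∎

**Lemma 6.** *(a) In the sequence model, for $H>0$, the minimax risk against $s$-sparse $\theta$ with $\|\theta\|^2\ge4Hs\mu^2$ is at most $2e^{-(H-11)\mathcal E}$.*

*(b) For designs in $\mathcal D(K)$, the minimax risk against $\{\|\beta\|\ge B\}$ is at most $2\exp\{-c_Kn\min(B^4,1)\}$.*

*Proof.* (a) Put $\zeta=0$ if $\mu\le1$, and $\zeta=2\mu^2$ otherwise. Put $\lambda=\mathcal E/(s\mu^2)$. By (5.1),
$$\lambda\le1/8,\qquad p\lambda^2e^{-\zeta/2}\le\mathcal E,\qquad s\lambda^2\le\mathcal E,\qquad s\lambda\zeta\le2\mathcal E.$$
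Let $Y_j=(z_j^2-\zeta)_+$, and reject when $\sum_j(Y_j-\mathbb E_0Y_j)>Hs\mu^2$.

If $\theta_j=0$, then $\mathbb P(Y_j>y)\le e^{-(\zeta+y)/2}$, so $\mathbb EY_j^k\le2^kk!\,e^{-\zeta/2}$. Consequently $\log\mathbb Ee^{\pm\lambda(Y_j-\mathbb EY_j)}\le8\lambda^2e^{-\zeta/2}$. The Type I error is at most $e^{(8-H)\mathcal E}$.

On the support, $Y_j-\mathbb E_0Y_j\ge z_j^2-1-\zeta$ and $\mathbb Ee^{-\lambda(z_j^2-1)}\le e^{\lambda^2-\lambda\theta_j^2/2}$. The Type II error is thus at most $\exp\{(H+11)\mathcal E-\lambda\|\theta\|^2/2\}\le e^{(11-H)\mathcal E}$.

(b) We have $\mathbb E_\beta e^{-y_i^2/2}=2^{-1/2}\,\mathbb Ee^{-(x^T\beta)^2/4}$. By the Paley–Zygmund inequality, $(x^T\beta)^2\ge\|\beta\|^2/2$ with probability at least $1/(4K)$. So this mean is below its null value by at least $c\min(B^2,1)/K$. Apply Hoeffding's inequality to $\sum_ie^{-y_i^2/2}$. ∎

## 6. Proofs

### 6.1 Proof of Theorem 1 Part (a)

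We prove a slightly more general statement, needed for Theorem 4. Add to the sequence model an independent coordinate $z_0\sim N(\theta_0,1)$, with $\theta_0=0$ under the null and $\theta_0\ge d$ under the alternative.

**Proposition 2.** *In this model, some test has risk at most $2e^{-\mathcal E(d)}$. The uniform prior with $\theta_0=d$ has Bayes risk at least $c\,e^{-\mathcal E(d)}/(1+\mathcal E(d))$.*

For $d=0$, neither the test below nor the likelihood ratio involves $z_0$. This gives Theorem 1(a).

**Proof of Upper Bound.** Let $(t,\eta)$ be a maximizer in (1.1), and reject when
$$S:=e^{p\,\mathrm{kl}(\epsilon,\eta)}\,e^{dz_0-d^2/2}\prod_{j=1}^pm_\eta(z_j)>1.$$
The Type I error is at most $\mathbb E_0S^t=e^{-\mathcal E(d)}$.

The Type II error is at most $\mathbb E_\theta S^{t-1}$. This is nonincreasing in $\theta_0$ and in each $|\theta_j|$, so we may take $\theta_0=d$ and all nonzero $|\theta_j|=\mu$. The weighted arithmetic–geometric mean inequality gives
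$$(E_Qm_\eta^{t-1})^\epsilon(E_Pm_\eta^{t-1})^{1-\epsilon}\le e^{\mathrm{kl}(\epsilon,\eta)}\big(\eta E_Qm_\eta^{t-1}+(1-\eta)E_Pm_\eta^{t-1}\big)=e^{\mathrm{kl}(\epsilon,\eta)}E_Pm_\eta^t .$$
The coordinate $z_0$ contributes the factor $e^{-t(1-t)d^2/2}$. Hence $\mathbb E_\theta S^{t-1}\le e^{-\mathcal E(d)}$.

**Proof of Lower Bound.** Take the optimal triple from Lemma 1, the law $\mathbb M$ from Lemma 3, and $\mathbb M'=N(u,1)\otimes\mathbb M$. Let $\mathbb P_1$ be the mixture under the prior. Convexity of relative entropy gives $\mathrm{KL}(\mathbb M'\|\mathbb P_1)\le I_1=\mathcal E(d)$. Every marginal of $\mathbb M$ is $\nu$, so by Lemma 3,
$$\mathrm{KL}(\mathbb M'\|\mathbb P_0)=I_0+\mathrm{KL}(\mathbb M\|\nu^{\otimes p})\le\mathcal E(d)+\tfrac12\log(1+\mathcal E(d))+C .$$
By (F3), the right side also bounds the quantity $\mathcal C$ of Lemma 2. The prior is uniform on an orbit of the signed permutations of coordinates $1,\dots,p$. So Lemma 2 applies, and $\Phi(-\sqrt{2\mathcal C})\ge ce^{-\mathcal C}/\sqrt{1+\mathcal C}$ completes the proof. ∎

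### 6.2 Proof of Theorem 1 Part (b)

Let $b_1>0$ be a small constant depending on $K$. Suppose first that $b>b_1$. Then $\mathcal E\le nb^2/8\le C_K\Delta$ by (5.1). The Bretagnolle–Huber inequality, applied to a single alternative of norm $b$, gives $\frac12e^{-nb^2/2}\le\mathrm{Risk}\le1$. The claim follows. Now assume $b\le b_1$.

**Proof of Upper Bound.** Use Lemma 5(a) with $h(\beta)=\beta$, together with (F1). For any set of alternatives in a ball of radius $B\le B_0$, the regression minimax risk is at most $2e^{C_1nB^4}$ times that of the sequence model.

Put $H=12+C_1/c_K$, $B_1^2=4Hb^2$ and $B_2^4=\mathcal E/(c_Kn)$. Since $\mathcal E/n\le b^2/8$, both radii are at most $B_0$ if $b_1$ is small. Cover $\Xi(s,A)$ by three sets.

- On $\|\beta\|\le B_1$, part (a) gives risk at most $4e^{-\mathcal E+16C_1H^2\Delta}$.
- On $B_1\le\|\beta\|\le B_2$, Lemma 6(a) gives risk at most $4e^{C_1\mathcal E/c_K-(H-11)\mathcal E}=4e^{-\mathcal E}$.
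- On $\|\beta\|\ge B_2$, Lemma 6(b) gives risk at most $2e^{-\mathcal E}$.

Adding these bounds proves the upper bound.

**Proof of Lower Bound.** Apply Lemma 5(a) to the uniform prior, with $B=b$. By Proposition 2, $\mathrm{Risk}\ge c\,e^{-\mathcal E-C_1\Delta}/(1+\mathcal E)$. ∎

### 6.3 Proof of Theorem 2

We pass to subsequences freely, so $\mu$ is either bounded or tends to infinity. In (ii) and (iii), $\mu\to\infty$. In (i) and (ii), $\tau-\mu\to\infty$. Put $W=e^{\mu(|z|-\tau)}$. Since $e^{-\mu\tau}=\frac\epsilon2e^{-\mu^2/2}$,
$$W\le\epsilon\ell\le\min(2W,\,W+\epsilon).\tag{6.1}$$
With $\lambda=\eta/(1-\eta)$, we can write
$$G(t,\eta)=ts\log(\lambda/\epsilon)-t(p-s)\log(1-\epsilon)-p\log E_P(1+\lambda\ell)^t.\tag{6.2}$$
This is concave in $\log\lambda$.

**Step 1: reduction to $\eta=\epsilon$ when $\tau-\mu\to\infty$.** Let $g_t(x)=1+tx-(1+x)^t$ and $Y=\epsilon(\ell-1)$. Put
$$J(t,\eta)=E_Pg_t(\eta(\ell-1))=1-E_Pm_\eta^t,\qquad J(t)=J(t,\epsilon).$$
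For $x\ge-1/2$ we have $0\le g_t(x)\le2t\min(x^2,|x|)$. Also $W\to0$ in $Q$-probability, because $\tau-\mu$ and $\mu(\tau-\mu)$ both tend to infinity. Therefore, uniformly in $t$,
$$J(t)\le2t\big(\epsilon^2+\epsilon E_Q\min(\epsilon\ell,1)\big)=t\cdot o(\epsilon).$$

Fix $\gamma>1$. We have $g_t(x)=x^2\int_0^1(1-u)g_t''(ux)\,du$ with $g_t''(x)=t(1-t)(1+x)^{t-2}$. This shows that $J(t,\eta)\le(\gamma^2+o(1))J(t)$ for $\eta\le\gamma\epsilon$. Thus $G(t,\eta)\le(\gamma^2+o(1))pJ(t)$ on that range.

Since $\mathrm{kl}(\epsilon,\gamma\epsilon)\sim\epsilon(\gamma-1-\log\gamma)$, we eventually have $G(t,\gamma\epsilon)\le0\le G(t,\epsilon)$ for all $t$. By concavity, $G(t,\eta)\le0$ for all $\eta\ge\gamma\epsilon$. Finally, $G(t,\epsilon)\ge pJ(t)$. Letting $\gamma\downarrow1$ gives
$$\mathcal E\sim p\max_tJ(t).$$

**Step 2: evaluation when $\tau-\mu\to\infty$.** For $x\ge-1/2$, we have $g_t(x)=\frac12t(1-t)x^2+O(|x|^3)$. If $\mu$ is bounded, then $E_P|\ell-1|^3\le C\mu^6$. Hence $\max_tJ(t)\sim\epsilon^2(\cosh\mu^2-1)/8$. This is (i), as $\tau-2\mu\to\infty$.

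Now let $\mu\to\infty$, and define
$$\tilde J(t)=2\int_{\mathbb R}g_t(e^{\mu(z-\tau)})\phi(z)\,dz=\frac{2\phi(\tau)}\mu\int_{\mathbb R}g_t(e^v)\,e^{-av-v^2/(2\mu^2)}\,dv.\tag{6.3}$$
On $[-1/2,\infty)$ we have $0\le g_t''\le1$, so $\sqrt{g_t}$ is 1-Lipschitz there. By (6.1), $|Y-W|\le\epsilon$. The negative values of $z$ contribute at most $\epsilon^2$ to $\tilde J$. Therefore $|\sqrt{J(t)}-\sqrt{\tilde J(t)}|\le2\epsilon$.

The range $\mu-1\le z\le\mu$ alone gives $\tilde J(1/2)\ge c\,\epsilon^2e^{\mu^2/2-2\mu}\gg\epsilon^2$. So $\max J\sim\max\tilde J$. Below we use $g_t(e^v)\le\min(e^{2v},e^v)$.

*Case (ii).* By dominated convergence, the last integral in (6.3) tends, uniformly in $t$, to
$$\int_0^\infty g_t(x)x^{-a_0-1}dx=\frac{t(1-t)}{a_0(a_0-1)}\cdot\frac{\Gamma(2-a_0)\Gamma(a_0-t)}{\Gamma(2-t)}.$$
The identity follows from two integrations by parts. Since $\phi(\tau)/\mu\sim a_0\bar\Phi(\tau)$, this proves (ii).

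*Case (i).* Consider the weight $e^{(2-a)v-v^2/(2\mu^2)}$ on $v<0$. As a function of $|v|$, its logarithmic derivative is at least $-o(1)$ on bounded intervals. So its total mass $N$ tends to infinity, and bounded intervals carry mass $o(N)$. The range $v>0$ contributes $O(1)$ to the integral in (6.3). That integral is therefore $N(\frac12t(1-t)+o(1))$, uniformly in $t$. Completing the square gives
$$2\phi(\tau)N/\mu=\tfrac12\epsilon^2e^{\mu^2}\Phi(\tau-2\mu),$$
which proves (i).

*Case (iii), with $\tau-\mu\to\infty$.* Here $a\to1$. Argue in the same way with the weight $e^{(1-a)v-v^2/(2\mu^2)}$ on $v>0$. We have $g_t(x)/x\le1$, and $g_t(x)/x\to t$ as $x\to\infty$ for each $t<1$. So the maximum of the integral is asymptotic to the mass of this weight. Completing the square gives
$$\max\tilde J\sim\epsilon\,\bar\Phi(\tau-\mu)\sim-\epsilon\log\Phi(\tau-\mu).$$

**Step 3: the rest of (iii).** Now $x:=\mu-\tau$ has a finite limit or tends to $+\infty$. Put $q=Q(|z|\le\tau)$, so that $q\sim\Phi(-x)$. We must show $\mathcal E\sim s\log(1/q)$.

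For the upper bound on $\mathcal E$, use Lemma 1 with $\nu_0=P$ and $\nu_1=Q(\,\cdot\mid|z|\le\tau)$. Then $I_1=s\log(1/q)$. With $f=d\nu/dP\ge1-\epsilon$,
$$I_0\le pE_P[(f-1)\log f]\le s\,E_{\nu_1}\log(1+2W/q)+o(s).$$
Under $\nu_1$ we have $W\le1$. If $x\to\infty$, this gives $I_0\le(1+o(1))s\log(1/q)$. If $x$ is bounded, then $W\to0$ in $\nu_1$-probability, so $I_0=o(s)$.

For the lower bound with $x$ bounded, take the optimal pair from Lemma 1 and let $\mathcal A=\{|z|>\tau\}$. We have
$$P(\mathcal A)\le2\phi(\tau)/\tau=\epsilon\,\phi(x)/\tau=o(\epsilon),\qquad \mathrm{kl}(\nu(\mathcal A),P(\mathcal A))\le\mathcal E/p=O(\epsilon).$$
These force $\nu(\mathcal A)=o(\epsilon)$, and so $\nu_1(\mathcal A)\to0$. Hence $\mathcal E\ge s\,\mathrm{kl}(\nu_1(\mathcal A),1-q)\sim s\log(1/q)$.

For the lower bound with $x\to\infty$, take $t=a$ and $\lambda^t=\epsilon/E_P\ell^t$ in (6.2). Use $(1+\lambda\ell)^t\le1+\lambda^t\ell^t$ and $E_P\ell^t\le2^{1-t}e^{-t(1-t)\mu^2/2}$. This gives
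$$\mathcal E\ge s\big[(1-t)\big(t\mu^2/2-\log(2/\epsilon)\big)-1\big]=s(x^2/2-1)\sim s\log(1/q).\qquad∎$$

### 6.4 Proof of Theorem 3

Sufficiency follows from Theorem 1(b). For necessity, pass to a subsequence on which $\Delta\ge c'\mathcal E$. Take rows $x=\sqrt k\,\xi g$, where $\xi\sim\mathrm{Bernoulli}(1/k)$ and $g\sim N(0,I_p)$ are independent and $k$ is a large constant. These rows are centered, isotropic and sub-Gaussian with parameter $\sqrt k$.

Suppose $\mathcal E\ge c''n$ on a further subsequence. Then $\mathrm{Risk}\ge\mathbb P(X=0)\ge e^{-2n/k}\ge e^{-\mathcal E/2}$ for large $k$.

Otherwise $\mathcal E=o(n)$. Except with probability $e^{-n/(8k)}$, at least $n/(2k)$ rows are nonzero. After rescaling, they form a Gaussian design with coefficient $\sqrt k\beta$. Lemma 6(b) gives, with $c$ absolute,
$$\mathrm{Risk}\le e^{-n/(8k)}+2\exp\{-c\min(k\Delta,\,n/k)\}.$$
For large $k$, this is eventually at most $3e^{-2\mathcal E}$. ∎

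### 6.5 Proof of Theorem 4

**Part (a).** On subsequences with $\Delta=o(\mathcal E)$, we have $\mathcal E^*\sim\mathcal E$, and Theorem 1 applies. So assume $\mathcal E=O(\Delta)$. Then $\mathcal E^*\asymp\Delta\to\infty$.

Choose $B=C'b$ with $C'\ge1$ and $c_KnB^4\ge\mathcal E^*$. By Lemma 6(b), the alternatives with $\|\beta\|\ge B$ contribute at most $2e^{-\mathcal E^*}$.

For the others, take $h(\beta)=(\beta,\|\beta\|^2/\sqrt2)$. The $(0,n)$ experiment is then that of Proposition 2, with $d=\sqrt{\Delta/2}$. So every prior on these alternatives has $\Psi(0,n)\ge\mathcal E^*-\log2$. It follows that $\Psi(n,0)\ge\mathcal E^*-o(\Delta)$, uniformly over priors. Indeed, use Lemma 5(a) if $\Psi(0,n)\ge\mathcal E^*+C_1nB^4$, and Lemma 5(b) otherwise. Now (F1) gives the upper bound on the risk.

For the uniform prior, Proposition 2 and Lemma 5(b) give $\Psi(n,0)\le\mathcal E^*+o(\Delta)$. This is the lower bound.

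**Part (b), Proof of Upper Bound.** Let $\hat\Sigma$ be the empirical second moment matrix of $n$ draws from $N(0,\Sigma)$, in dimension one or two. The law of $D(\hat\Sigma\|\Sigma)$ does not depend on $\Sigma$. Cramér's theorem gives
$$\mathbb P\big(D(\hat\Sigma\|\Sigma)\ge x\big)\le e^{-nx+o(n)}.\tag{6.4}$$
Also, $\psi(b,\rho)$ is nondecreasing in $b$. To see this, consider the channel $(g,y)\mapsto(g,\gamma y+\sqrt{1-\gamma^2}\,\xi)$ with $\gamma\le1$ and $\xi\sim N(0,1)$. It fixes $I_2$, sends $\Sigma_b$ to $\Sigma_{\gamma b}$, and contracts all three divergences.

Fix $0<\psi'<\psi(b_0,\rho)$, and suppose $\rho<\infty$, so that $s=o(n)$. For fixed $\delta>0$, the $s$-sparse unit vectors have a $\delta$-net of size at most $\binom ps(3/\delta)^s\le e^{n\rho+o(n)}$. Let $\hat\Sigma_u$ be the empirical second moment matrix of the pairs $(x_i^Tu,y_i)$. Accept when, for every $u$ in the net, $\hat\Sigma_u$ lies in the compact set
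$$\mathcal K=\{\Sigma:\ D(\Sigma_{22}\|1)\le\psi',\ D(\Sigma\|I_2)\le\rho+\psi'\}.$$
The first constraint does not involve $u$. So (6.4) bounds the Type I error by $e^{-n\psi'+o(n)}$.

For a large constant $B$ and $\|\beta\|>B$, acceptance implies $D(\|y\|^2/n\,\big\|\,1+\|\beta\|^2)\ge\psi'$. For $\|\beta\|\le B$, take $u$ in the net within $\delta$ of $\beta/\|\beta\|$. The pairs then have a covariance $\Sigma'$ within $B\delta+o(1)$ of $\Sigma_{b'}$, where $b'=\max(\|\beta\|,b_0)$. On $\mathcal K$ we have $D(\Sigma\|\Sigma_{b'})\ge\psi(b_0,\rho)$. By uniform continuity, $D(\Sigma\|\Sigma')\ge\psi'$ on $\mathcal K$ if $\delta$ is small. In both cases, (6.4) bounds the Type II error by $e^{-n\psi'+o(n)}$.

If $\rho=\infty$, the chain rule gives $\psi(b,\infty)=\inf_v\max\{D(v\|1+b^2),D(v\|1)\}$. The same argument then applies to $\|y\|^2/n$ alone.

**Part (b), Proof of Lower Bound.** Fix $\Sigma\succ0$, and put $D_1=D(\Sigma_{22}\|1)$ and $D_2=D(\Sigma\|I_2)-D_1$. Use the prior $\beta=bu_S$, where $u_S=\mathbf 1_S/\sqrt s$ and $S$ is a uniform $s$-set.

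Let $\mathcal Y=\{y:|\,\|y\|^2/n-\Sigma_{22}|\le n^{-1/3}\}$. For $y\in\mathcal Y$, let $\mathcal B_y$ be the set of $g\in\mathbb R^n$ for which the pairs $(g_i,y_i)$ have empirical second moment matrix within $n^{-1/4}$ of $\Sigma$. Write $e^{-k}$ for the standard Gaussian measure of $\mathcal B_y$. Changing measure to $N(0,\Sigma)^{\otimes n}$, and to its conditional law given $y$, shows that
$$\mathbb P_0(\mathcal Y)=e^{-nD_1+o(n)},\qquad k=nD_2+o(n)\quad\text{uniformly on }\mathcal Y.$$

Fix $y\in\mathcal Y$. Let $F_S=e^k\mathbf 1(Xu_S\in\mathcal B_y)$, and let $\bar F$ be its average over $S$. The log likelihood ratio of $bu_S$ is $n[D(\hat\Sigma_{u_S}\|I_2)-D(\hat\Sigma_{u_S}\|\Sigma_b)]$. Hence
$$L_\pi\ge\Lambda\bar F,\qquad \Lambda=e^{n[D_1-D(\Sigma\|\Sigma_{b_0})]-o(n)}.$$
Let $\mathbb M$ be the law of $X$ with density $\bar F$ with respect to the null. Then $\mathbb E_0[\min(1,L_\pi)\mid y]\ge\mathbb E_{\mathbb M}\min(1/\bar F,\Lambda)$. It suffices to prove that
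$$\mathbb M\big(\log\bar F\le n(D_2-\rho)_++o(n)\big)\ge1/2.\tag{6.5}$$
Indeed, (6.5) gives $-\log\mathrm{Risk}\le n\max\{D_1+(D_2-\rho)_+,\,D(\Sigma\|\Sigma_{b_0})\}+o(n)$, and we then minimize over $\Sigma$.

Generate $\mathbb M$ by drawing $S$ and then $X$ with density $F_S$. The columns outside $S$ remain standard Gaussian. Writing $X_T$ for the columns in $T$, and $S'$ for an independent uniform $s$-set,
$$\mathbb E_{\mathbb M}[\bar F\mid S,X_S]=\sum_{T\subset S}w_TF_T,\qquad F_T=\mathbb E_0[F_S\mid X_T],\quad w_T=\mathbb P(S'\cap S=T\mid S)\le\epsilon^{|T|}.$$

Nelson's (1973) inequality states that, for standard Gaussian vectors $g,g'$ with correlation $\sqrt\vartheta$ and any $q>0$,
$$\|\mathbb E[F(g)\mid g']\|_{1+q}\le\|F(g)\|_{1+q\vartheta}.$$
With $\vartheta=|T|/s$, it gives
$$\mathbb E_{\mathbb M}[F_T^q\mid S]=\mathbb E_0F_T^{1+q}\le e^{q(1+q)k|T|/s}.$$

If $\rho<\infty$ and $0<q\le1$, Jensen's inequality and subadditivity of $x^q$ yield
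$$\mathbb E_{\mathbb M}\bar F^q\le2^s\exp\big\{q\big((1+q)k-s\log(1/\epsilon)\big)_+\big\}.$$
Since $s=o(n)$, Markov's inequality proves (6.5) on letting $q\downarrow0$ slowly.

If $\rho=\infty$, take $q=1$. Hypergeometric exponential moments are at most the binomial ones (Hoeffding, 1963, Theorem 4). Hence
$$\mathbb E_{\mathbb M}\bar F\le\big(1+\epsilon(e^{2k/s}-1)\big)^s\le\exp\big(2k\,\epsilon e^{2k/s}\big)=e^{o(n)},$$
because $k/s=o(\log(1/\epsilon))$. This again proves (6.5).

**Part (c).** Reject when $\|y\|^2>4n\log b$. The Type I error is at most $(\sqrt2/b)^n$. Bounding the density of $y$ by its maximum shows that the Type II error is at most $(C\sqrt{\log b}/b)^n$.

Conversely, fix an alternative of norm $b$. With probability at least $(c/b)^n$, all $|x_i^T\beta|\le1$. On this event, the conditional Bayes risk is at least $2\Phi(-\sqrt n/2)\ge c^n$. ∎

### 6.6 Proof of Proposition 1

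By Vershynin (2010, Theorem 5.39), all singular values of $X/\sqrt n$ lie in $[1-\zeta,1+\zeta]$, with $\zeta=C\sqrt{p/n}$, except with probability $2e^{-cp}$. On this event, the least squares estimator is sufficient given $X$. After multiplication by $\sqrt n$, it is normal with mean $\sqrt n\beta$ and covariance between $(1+\zeta)^{-2}I$ and $(1-\zeta)^{-2}I$.

Adding independent Gaussian noise turns it into a sequence observation with covariance $(1-\zeta)^{-2}I$. In the same way, it can be simulated from a sequence observation with covariance $(1+\zeta)^{-2}I$. Transferring tests in these two directions gives the two bounds. ∎
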